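\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\LCC}{\mathrm{LCC}([0,1],M)}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\loc}{\mathrm{loc}}

\title{Infinitesimal Minkowskianity for manifolds with\\ discontinuous Lorentzian metrics}
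\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that a $(d+1)$-dimensional spacetime is infinitesimally Minkowskian if its metric is continuous in space, merely measurable in time, and obeys an integrable bound. For the volume measure, no causality condition is needed. For an arbitrary Radon measure it suffices that the spacetime is distinguishing, but not that it is causal. For uniformly Lorentzian metrics of Sobolev class $H^{s,p}$, we obtain the exact threshold $sp>d$.
\end{abstract}
\tableofcontents

\section{Introduction}

Synthetic Lorentzian geometry describes a spacetime through its time separation and a reference measure. This point of view underlies the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS} and the timelike Ricci curvature bounds of Cavalletti and Mondino \cite{CM}. A first order calculus for such spaces was developed in \cite{B}. It assigns to each causal function $f$ a maximal weak subslope $|\di f|$. In analogy with infinitesimal Hilbertianity \cite{Gigli}, a space is called \emph{infinitesimally Minkowskian} if $|\di f|$ obeys the parallelogram law.

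One would like to know which Lorentzian metrics pass this test. Smooth strongly causal spacetimes do, by \cite[Theorem A.2]{B}. Ryborz \cite{R1} proved that $(M,\ell_g,\vol_g)$ is infinitesimally Minkowskian whenever $g$ is continuous and $(M,g)$ is causally simple. This leaves out discontinuous metrics, which occur for instance in the Geroch--Traschen class $H^1_\loc\cap L^\infty_\loc$ \cite{GT}.

In Riemannian signature, De Cecco and Palmieri \cite{DP} observed that a discontinuous metric can induce a Finslerian distance. Ryborz \cite{R2} found metrics of class $W^{1,n-1}_\loc$ in dimension $n\ge3$ that are not infinitesimally Hilbertian. She obtained a positive result for Sobolev metrics on surfaces in \cite{R3}, where related work of Zhong is also reported. For smooth metrics, infinitesimal Hilbertianity holds for every reference measure \cite{LP}.

In this paper we remove both continuity in time and causal simplicity from the theorem of \cite{R1}, and we determine the exact Sobolev range in which it holds. We work with Borel metrics. A chart with coordinates $(t,x)$ is called a \emph{Carath\'eodory chart} if its time slices are spacelike, $g$ is continuous on almost every slice, and the speed of light and the lapse are bounded by an integrable function of $t$ (Definition \ref{def:chart}). Our first result reads as follows.

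\begin{maintheorem}\label{thm1}
Let $(M,g)$ be a Borel spacetime of dimension $d+1\ge2$. Let $\mm$ be a Radon measure on $M$, and let $\mm^s$ be its singular part with respect to Lebesgue measure in charts. Assume that
\begin{itemize}
\item[(i)] $\mm$-almost every point lies in a Carath\'eodory chart;
\item[(ii)] at $\mm^s$-almost every point, $(M,g)$ is future or past distinguishing.
\end{itemize}
Then $(M,\ell_g,\mm)$ is infinitesimally Minkowskian. If $\mm^s=0$, then $|\di f|=|\nabla_gf|_g$ holds $\mm$-almost everywhere on $\{|f|<\infty\}$ for every causal function $f$.
\end{maintheorem}

Assumption (i) holds for every continuous metric, and (ii) is void for $\mm=\vol_g$. Without causal simplicity, the causal relation need not be a closed partial order, as is required in \cite{B}. The definitions of the calculus still make sense, see Section \ref{sec2}.

For the second result, we call $g$ \emph{uniform} if, locally, $g$ and $g^{-1}$ are bounded and some smooth function has uniformly timelike differential. We call $g$ \emph{precise} if it equals its approximate limit wherever that limit exists (Definition \ref{def:uniform}). Continuous metrics have both properties. Some normalisation like the second one is unavoidable, since $\ell_g$ depends on the values of $g$ on null sets.

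\begin{maintheorem}\label{thm2}
Let $d\ge1$, $s>0$ and $1<p<\infty$.
\begin{itemize}
\item[(a)] Let $(M,g)$ be a $(d+1)$-dimensional Borel spacetime with $g$ uniform and precise. Suppose that $g\in H^{s,p}_\loc$ with $sp>d$, or that the first weak derivatives of $g$ lie in the Lorentz space $L^{d,1}_\loc$. Then every point lies in a Carath\'eodory chart. In particular, $(M,\ell_g,\vol_g)$ is infinitesimally Minkowskian.
\item[(b)] If $sp\le d$, there is a precise metric $g=w(x)(-\di t^2+\di x^2)$ of class $H^{s,p}_\loc$ on $\R^{1+d}$, with $1\le w\le2$, such that $(\R^{1+d},\ell_g,\vol_g)$ is not infinitesimally Minkowskian.
\item[(c)] Let $\psi\in L^1(0,1)\setminus L^{d,1}(0,1)$ be non-negative and non-increasing. There is a counterexample of the same form with $w-1\in W^{1,1}_0((0,1)^d)$, such that the decreasing rearrangement of $\|Dw\|$ is at most $\psi$.
\end{itemize}
\end{maintheorem}

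Thus the threshold is $sp>d$, whereas the embedding into continuous functions requires $sp>d+1$. At the endpoint, $L^{d,1}$ is the weakest rearrangement invariant condition on the derivative that suffices. In four dimensions, $H^s_\loc$ suffices exactly for $s>3/2$. Uniform Geroch--Traschen metrics are always infinitesimally Minkowskian in dimension two, but not in any higher dimension.

Finally, assumption (ii) of Theorem \ref{thm1} cannot be lowered to the next step of the causal ladder, even for smooth metrics.

\begin{maintheorem}\label{thm3}
There are a flat four-dimensional spacetime $(M,g)$ without closed causal curves and a Radon measure $\mm$ on $M$ such that $(M,\ell_g,\mm)$ is not infinitesimally Minkowskian.
\end{maintheorem}

As in \cite{R1}, we prove Theorem \ref{thm1} by computing $|\di f|$. There are three steps:
\begin{itemize}
\item At every point of almost every time slice, the local time separation blows up to a Minkowskian one (Lemmas \ref{lem:upper} and \ref{lem:lower}). Straight segments need not be causal, so the connecting curves are obtained from Schauder's fixed point theorem.
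\item We differentiate causal functions along the Alberti--Marchese bundle of $\mm$ \cite{AM}, and we build test plans in its timelike directions out of curve fragments. The use of this bundle follows the Euclidean argument of Di Marino, Lu\v{c}i\'c and Pasqualetto \cite{DLP}.
\item Where $f$ has a timelike differential, $f$ itself prevents causal curves from leaving and coming back. Where the differential is null or zero, there is nothing to prove. This replaces the causality assumption (Proposition \ref{prop:subslope}).
\end{itemize}

Section \ref{sec2} contains the synthetic notions, and Section \ref{sec3} the tools from measure theory. Theorem \ref{thm1} is proved in Section \ref{sec4}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec5}.

\subsection*{Notation}
Manifolds are smooth, Hausdorff and second countable, of dimension $n=d+1$. Lorentzian metrics have signature $(-,+,\dots,+)$, the Minkowski metric is $\eta$, and $|v|_g=\sqrt{-g(v,v)}$ for causal $v$. In coordinates, $\|\cdot\|$ is the Euclidean norm and $B_r(p)$ is the open Euclidean ball. For a path $\gamma$, we write $\dot\gamma_s$ for its derivative and reserve $|\dot\gamma_s|$, without subscript, for its causal speed. The Bessel potential space is $H^{s,p}$; it equals $W^{s,p}$ for $s\in\N$. A function $u$ lies in $L^{d,1}$ if $\int_0^\infty\mathrm{meas}(\{|u|>a\})^{1/d}\,\di a<\infty$. Equivalently, its decreasing rearrangement satisfies $\int_0^\infty u^*(r)r^{1/d-1}\,\di r<\infty$.

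\section{Causal functions and weak subslopes}\label{sec2}

We take the following notions from \cite{B}; see also \cite[Section 2]{R1}. Let $\mm$ be a Radon measure on a manifold $M$, and let $\ell\colon M^2\to\{-\infty\}\cup[0,\infty]$ be universally measurable. Write $p\le q$ if $\ell(p,q)\ge0$. We assume that $\le$ is reflexive and that $\ell(p,q)+\ell(q,z)\le\ell(p,z)$ whenever $p\le q\le z$. If in addition $\ell$ vanishes on the diagonal and $\le$ is a closed partial order, this is a metric measure spacetime in the sense of \cite{B}. We do not need these additional properties.

A \emph{causal function} is an $\mm$-measurable $f\colon M\to\overline\R$ with $f(p)\le f(q)$ whenever $p\le q$. (Measurability is automatic in the setting of \cite{R1}, as shown there.) We use the conventions of \cite{B}: $0\cdot\infty=0$, $\pm\infty+z=\pm\infty$, and, for $p\le q$, the increment $f(q)-f(p)$ is $+\infty$ as soon as one of the two values is infinite.

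Let $\LCC$ be the set of left continuous, order preserving paths $\gamma\colon[0,1]\to M$. It carries the $\sigma$-algebra generated by the evaluations $e_s(\gamma)=\gamma_s$. The \emph{causal speed} is
\[
|\dot\gamma_s|:=\limsup_{k\to\infty}k\,\ell(\gamma_s,\gamma_{s+1/k}).
\]
This agrees almost everywhere with the causal speed of \cite[Theorem 2.23--Definition 2.25]{B}, which is the almost everywhere limit of $\ell(\gamma_s,\gamma_{s+h})/h$ as $h\searrow0$. A \emph{test plan} is a probability measure $\ppi$ on $\LCC$ with $(e_s)_\#\ppi\le C\mm$ for some $C$ and all $s$.

\begin{definition}
A Borel function $G\colon M\to[0,\infty]$ is a \emph{weak subslope} of a causal function $f$ if
\[
\int[f(\gamma_1)-f(\gamma_0)]\,\di\ppi(\gamma)\ge\int\!\!\int_0^1G(\gamma_s)|\dot\gamma_s|\,\di s\,\di\ppi(\gamma)
\]
for all test plans $\ppi$. A weak subslope that dominates all others $\mm$-almost everywhere is called \emph{maximal} and is denoted by $|\di f|$. The triple $(M,\ell,\mm)$ is \emph{infinitesimally Minkowskian} if maximal weak subslopes exist and all causal functions $f_1,f_2$ satisfy
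\begin{equation}\label{eq:par}
2|\di(f_1+f_2)|^2+2|\di f_1|^2=|\di f_2|^2+|\di(2f_1+f_2)|^2\quad\mm\text{-a.e.}
\end{equation}
\end{definition}

On a metric measure spacetime, $|\di f|$ always exists by \cite[Theorem 3.14]{B}. The next two lemmas bound it from below and from above. They are variants of the pathwise description of weak subslopes in \cite[Section 3]{B}.

\begin{lemma}\label{lem:pathwise}
Let $f$ be causal, $G\colon M\to[0,\infty]$ Borel, and $N$ an $\mm$-null Borel set. Suppose that
\begin{equation}\label{eq:pathwise}
(f\circ\gamma)'(s)\ge G(\gamma_s)|\dot\gamma_s|
\end{equation}
for almost every $s$, whenever $\gamma\in\LCC$, $\Leb^1(\gamma^{-1}(N))=0$ and $f\circ\gamma$ is finite. Then $G$ is a weak subslope of $f$.
\end{lemma}
\begin{proof}
For a test plan $\ppi$, Fubini's theorem gives $\Leb^1(\gamma^{-1}(N))=0$ for $\ppi$-almost every $\gamma$. If the monotone function $f\circ\gamma$ is finite, its increment dominates the integral of its derivative. Otherwise its increment is $+\infty$.
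\end{proof}

\begin{definition}
Let $(\mathcal A,P)$ be a finite measure space and $m\colon\mathcal A\to[0,1]$ measurable. Let $\nu$ be the restriction of $P\otimes\Leb^1$ to $\mathcal D=\{(\alpha,a):0<a<m_\alpha\}$, and assume $\nu\ne0$. A measurable map $\beta\colon\mathcal D\to M$ is an \emph{admissible family} if each path $a\mapsto\beta^\alpha_a$ is left continuous and order preserving, and $\beta_\#\nu\le\mm$.
\end{definition}

\begin{lemma}\label{lem:test}
Let $G$ be a weak subslope of $f$, and let $\beta$ be an admissible family with $f\circ\beta$ bounded. Let $c\colon M\to[0,\infty)$ be Borel, with $\liminf_{h\searrow0}\ell(\beta^\alpha_a,\beta^\alpha_{a+h})/h\ge c(\beta^\alpha_a)$ for $\nu$-almost every $(\alpha,a)$. Then
\[
(f\circ\beta^\alpha)'(a)\ge(cG)(\beta^\alpha_a)\quad\nu\text{-a.e.}
\]
\end{lemma}
\begin{proof}
Fix $h=1/k$ and a measurable set $\mathcal B\subset\mathcal D\cap\{a+h<m_\alpha\}$ with $\nu(\mathcal B)>0$. Push the normalised restriction of $\nu$ to $\mathcal B$ forward by $(\alpha,a)\mapsto(s\mapsto\beta^\alpha_{a+sh})$. By translation invariance of $\Leb^1$, the result is a test plan with constant $1/\nu(\mathcal B)$. Hence the inequality
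\[
f(\beta^\alpha_{a+h})-f(\beta^\alpha_a)\ge\int_a^{a+h}(cG)(\beta^\alpha_b)\,\di b
\]
holds after integration over $\mathcal B$. As $\mathcal B$ is arbitrary, it holds for $\nu$-almost every $(\alpha,a)$ with $a+h<m_\alpha$. Divide by $h$, let $k\to\infty$, and use the Lebesgue differentiation theorem.
\end{proof}

\section{Tools from measure theory}\label{sec3}

We will use the following fact from \cite{SV}, valid for every real function $\theta$ of bounded variation on an interval:
\begin{equation}\label{eq:SV}
\Leb^1(Z)=0\quad\Longrightarrow\quad\theta'=0\ \text{ a.e. on }\theta^{-1}(Z).
\end{equation}
Let $\Gamma$ be the Polish space of $1$-Lipschitz curves $\lambda\colon[0,1]\to\R^n$.

\begin{theorem}[Alberti--Marchese \cite{AM}, Smirnov \cite{Sm}]\label{thm:AM}
For every finite Borel measure $\mu$ on $\R^n$ there is a Borel field of linear subspaces $V(p)\subset\R^n$, the \emph{decomposability bundle} of $\mu$, with the following properties.
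\begin{itemize}
\item[(i)] For every Lipschitz function $u$ and $\mu$-almost every $p$, the restriction of $u$ to $p+V(p)$ is differentiable at $p$.
\item[(ii)] There is a Lipschitz function $\phi$ which, at $\mu$-almost every $p$, has no derivative in any direction $v\notin V(p)$.
\item[(iii)] Let $\tau$ be a Borel unit vector field on a Borel set $S$, with $\tau(p)\in V(p)$. Then there are a Borel set $S'\subset S$ with $\mu(S\setminus S')=0$ and a finite Borel measure $P$ on $\Gamma$ such that the image of $P\otimes\Leb^1$ under $(\lambda,s)\mapsto\lambda_s$ coincides with $\mu$ on $S'$, and $\dot\lambda_s=\tau(\lambda_s)$ for almost every $(\lambda,s)$ with $\lambda_s\in S'$.
\end{itemize}
\end{theorem}

Items (i) and (ii) are \cite[Theorem 1.1]{AM}. For (iii), \cite[Theorems 6.3 and 6.4]{AM} provide a finite divergence free vector measure $\mathbf T=\mathbf 1_S\tau\mu+\sigma$ with $\sigma\perp\mu$. By \cite[Theorem A]{Sm} (see also \cite{RW}), $\mathbf T$ is a superposition of unit speed curves of length one, without cancellation of mass. One obtains $S'$ by removing from $S$ a $\mu$-null Borel set that carries $\sigma$.

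By (ii) and Rademacher's theorem, $V=\R^n$ almost everywhere for the absolutely continuous part of $\mu$.

We say that $f$ is \emph{$V$-differentiable} at $p$ if $f$ is finite near $p$ and there is a linear form $\di_Vf(p)$ on $V(p)$ such that
\[
\frac{f(p+hv')-f(p)}h\to\di_Vf(p)(v)\qquad\text{as }h\to0,\ v'\to v\in V(p).
\]
Here $v'$ ranges over $\R^n$. Hence the chain rule holds along every path through $p$ whose derivative there lies in $V(p)$. If $V(p)=\R^n$, this is ordinary differentiability.

The next lemma is a version of Stepanov's theorem, with the proof of Mal\'y \cite{Maly}.

\begin{lemma}\label{lem:stepanov}
Let $U\subset\R^n$ be open and $f\colon U\to\overline\R$. The set $L_f$ of points $p$ with $|f(p)|<\infty$ and $\limsup_{q\to p}|f(q)-f(p)|/\|q-p\|<\infty$ is Borel. Outside a $\mu$-null Borel set, $f$ is $V$-differentiable at every point of $L_f$, and $\di_Vf$ is Borel.
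\end{lemma}
\begin{proof}
Let $k\in\N$, and let $B\subset U$ be a ball with rational centre and radius on which $f$ is bounded. Let $u^-$ be the largest $k$-Lipschitz minorant of $f$ on $B$, and $u^+$ the smallest $k$-Lipschitz majorant. Then $L_f$ is the union of the countably many sets $\{u^-=u^+\}$ obtained in this way.

By Theorem \ref{thm:AM}(i), the Lipschitz functions $u^\pm$ are $V$-differentiable $\mu$-almost everywhere. At such a point of $\{u^-=u^+\}$, their differentials agree, because $u^+-u^-\ge0$. Since $u^-\le f\le u^+$, the function $f$ has the same differential there. It is Borel, being a limit of difference quotients of $u^+$.
\end{proof}

\begin{lemma}\label{lem:times}
Let $I$ be an open interval, $Q\subset\R^d$ an open cube, and $0\le\Lambda\in L^1(I)$. Let $u\colon I\times Q\to\R^l$ be Borel, with $u(t,\cdot)$ continuous for almost every $t$. Then there is a Borel set $T\subset I$ of full measure such that, for all $p=(t_0,x_0)\in T\times Q$ and $\e>0$, the Borel sets
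\[
E_{\e,r}(p):=\Big\{t\in[t_0-r,t_0+r]:\ t\notin T\ \text{ or }\sup_{\|x-x_0\|\le r}\|u(t,x)-u(p)\|>\e\Big\}
\]
satisfy $\int_{E_{\e,r}(p)}\Lambda\,\di t=o(r)$ as $r\searrow0$.
\end{lemma}
\begin{proof}
Let $T_0$ be a Borel set of full measure on which $u(t,\cdot)$ is continuous. Consider the countably many Borel sets
\[
F=\{t\in T_0:\textstyle\sup_{x\in B}\|u(t,x)-z\|>\delta\},
\]
where $B\subset Q$ is a ball with rational centre and radius, $z\in\Q^l$, and $0<\delta\in\Q$. Let $T\subset T_0$ be a Borel set of full measure consisting of Lebesgue points of all the functions $\Lambda\mathbf 1_F$.

Given $p$ and $\e$, choose $\delta<\e/2$, $z$ and $B\ni x_0$ such that $t_0\notin F$. For small $r$, we have $E_{\e,r}(p)\cap T\subset F$. The claim follows, because $\Lambda\mathbf 1_F$ vanishes at its Lebesgue point $t_0$.
\end{proof}

\section{Application to manifolds with discontinuous Lorentzian metrics}\label{sec4}

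A \emph{Borel spacetime} $(M,g)$ is a manifold with a Borel Lorentzian metric, defined at every point, and a choice of closed future cones $C_p\subset T_pM$ whose union is Borel in $TM$. An absolutely continuous curve $\lambda\colon[0,1]\to M$ is \emph{classically causal} (c.c.) if $\dot\lambda_s\in C_{\lambda_s}$ for almost every $s$; the zero vector is allowed. We set
\[
\ell_g(p,q):=\sup\Big\{L_g(\lambda):=\int_0^1|\dot\lambda_s|_g\,\di s\ \Big|\ \lambda\text{ c.c. from $p$ to $q$}\Big\},\qquad\sup\emptyset=-\infty.
\]
By reparametrisation, Lipschitz curves give the same supremum. The c.c.\ curves form a Borel subset of $C([0,1],M)$, on which $L_g$ is Borel. Hence the sets $\{\ell_g>c\}$ are analytic, and Section \ref{sec2} applies to $\ell_g$.

We say that $(M,g)$ is \emph{future distinguishing at $p$} if every neighbourhood $U$ of $p$ contains a neighbourhood $W$ of $p$ such that all c.c.\ curves from $p$ to a point of $W$ stay in $U$. Past distinction is defined with curves from $W$ to $p$. For smooth metrics these are the usual notions \cite{Min}. Both follow from strong causality, and hence from causal simplicity \cite[Section 4]{R1}.

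\begin{definition}\label{def:chart}
Let $U\cong I\times Q$ be a relatively compact chart with coordinates $(t,x)$, where $I$ is an open interval and $Q\subset\R^d$ is an open cube. We call it a \emph{Carath\'eodory chart} if
\begin{itemize}
\item[(C1)] $\di t(v)>0$ for all $p\in U$ and $v\in C_p\setminus\{0\}$;
\item[(C2)] $g(t,\cdot)$ is continuous on $Q$ for almost every $t$;
\item[(C3)] there is $\Lambda\in L^1(I)$ such that, for almost every $t$,
\[
\|v\|+|v|_g\le\Lambda(t)\,\di t(v)\qquad\text{for all }x\in Q,\ v\in C_{(t,x)}.
\]
\end{itemize}
\end{definition}

\begin{remark}
If $g$ is a continuous spacetime metric outside a closed Lebesgue null set, then almost every point lies in a Carath\'eodory chart. This covers conical strings and jumps across hypersurfaces. Another example is $-\di t^2+a(t)^2\di x^2$, with $a>0$ Borel and $1/a\in L^1_\loc$.
\end{remark}

Fix a Carath\'eodory chart $U$. By (C1), $\di t$ is timelike and $C_p=\{v:g_p(v,v)\le0,\ \di t(v)\ge0\}$. By (C3), $\Lambda\ge1$ almost everywhere. Let $T$ be given by Lemma \ref{lem:times} for $u=g$, and call the points of $T\times Q$ \emph{regular}.

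Let $\lambda$ be a c.c.\ curve in $U$. Then $t\circ\lambda$ is non-decreasing. By \eqref{eq:SV} and (C1), $\dot\lambda_s=0$ for almost every $s$ at which $t(\lambda_s)$ lies in a given null set. Thus (C3) and a change of variables give, for every Borel set $E\subset I$,
\begin{equation}\label{eq:bad}
\int_{\{s:\,t(\lambda_s)\in E\}}\big(\|\dot\lambda_s\|+|\dot\lambda_s|_g\big)\,\di s\le\int_{E\cap[t(\lambda_0),t(\lambda_1)]}\Lambda\,\di t.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $p$ be regular, $c\ge0$, and let $\omega$ be a covector with $\omega(v)>c|v|_g$ for all $v\in C_p\setminus\{0\}$. Then there is $c'>0$ such that all c.c.\ curves $\lambda$ in $\overline{B_r(p)}$ satisfy
\[
\omega(\lambda_1-\lambda_0)\ge cL_g(\lambda)+c'\|\lambda_1-\lambda_0\|-o(r)\qquad\text{as }r\searrow0,
\]
uniformly in $\lambda$.
\end{lemma}
\begin{proof}
By compactness of the unit sphere, there are $\e,c'>0$ such that $\omega(v)\ge c|v|_{g'}+c'\|v\|$ whenever $\|g'-g_p\|\le\e$, $g'(v,v)\le0$ and $\di t(v)\ge0$. This applies to $v=\dot\lambda_s$ when $t(\lambda_s)\notin E_{\e,r}(p)$. Integrate in $s$. By \eqref{eq:bad} and Lemma \ref{lem:times}, the remaining parameters contribute $o(r)$ to each term.
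\end{proof}

Let $O$ denote the interior of the relation $\le$ in $M^2$.

\begin{lemma}\label{lem:lower}
Let $p$ be regular and $0<r_k\to0$. Suppose that $(a_k-p)/r_k\to a$ and $(b_k-p)/r_k\to b$, where $b-a\in\inte C_p$. Then $(a_k,b_k)\in O$ for large $k$, and
\[
\liminf_{k\to\infty}\frac{\ell_g(a_k,b_k)}{r_k}\ge|b-a|_{g_p}.
\]
\end{lemma}
\begin{proof}
It suffices to prove the inequality. Indeed, applied to all perturbations of $a_k,b_k$ of size at most $r_k^2$, it yields the first claim.

Assume $p=0$, and write $b-a=\rho\,(1,\zeta)$ with $\rho>0$ and $\zeta\in\R^d$. Fix $\delta\in(0,1)$. Choose $\e>0$ such that, whenever $\|g'-g_p\|\le\e$ and $\|\zeta'-\zeta\|\le\e$, the vector $(1,\zeta')$ is $g'$-timelike with $|(1,\zeta')|_{g'}\ge(1-\delta)|(1,\zeta)|_{g_p}$. Write $a_k=(t_k,x_k)$ and $b_k=(t_k',x_k')$, and put
\[
R=\|a\|+\|b\|+1,\qquad J=[t_k,t_k'],\qquad E=J\cap E_{\e,Rr_k}(p).
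\]
For large $k$ we have $J\subset[-Rr_k,Rr_k]$. Moreover, $\Leb^1(J)=\rho r_k+o(r_k)$ and $\Leb^1(E)\le\int_E\Lambda=o(r_k)$.

We follow the normal to the slices at times in $E$, and move with constant velocity at all other times. Define $X$ by $(1,X)=\nabla_gt/g(\nabla_gt,\nabla_gt)$. This vector is timelike and future directed at every point of $U$. For almost every $t$, the map $X(t,\cdot)$ is continuous and bounded by $\Lambda(t)$. Let $\mathcal Y$ be the closed convex set of continuous maps $y\colon J\to\R^d$ with $\|y\|\le Rr_k$ everywhere. For $y\in\mathcal Y$ set
\begin{align*}
\zeta_y&:=\frac1{\Leb^1(J\setminus E)}\Big(x_k'-x_k-\int_EX(s,y(s))\,\di s\Big),\\
\Phi(y)(t)&:=x_k+\int_{t_k}^t\big[\mathbf 1_E(s)X(s,y(s))+\mathbf 1_{J\setminus E}(s)\,\zeta_y\big]\,\di s.
\end{align*}
As $k\to\infty$, we have $\zeta_y\to\zeta$ and $\Phi(y)(t)=x_k+(t-t_k)\zeta+o(r_k)$, uniformly in $y$ and $t$. Hence $\Phi(\mathcal Y)\subset\mathcal Y$ and $\|\zeta_y-\zeta\|\le\e$ for large $k$. The map $\Phi$ is continuous in the uniform norm, by dominated convergence. Its image is equicontinuous, since $\|\Phi(y)'\|\le\Lambda+\|\zeta\|+\e$. By Schauder's theorem, $\Phi$ has a fixed point $y$.

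The curve $t\mapsto(t,y(t))$ is absolutely continuous and joins $a_k$ to $b_k$. Its velocity is $(1,X)$ almost everywhere on $E$, and $(1,\zeta_y)$ almost everywhere on $J\setminus E$, where $g$ is $\e$-close to $g_p$. So it is c.c., and its length is at least
\[
(1-\delta)\,\Leb^1(J\setminus E)\,|(1,\zeta)|_{g_p}=(1-\delta)\,r_k|b-a|_{g_p}-o(r_k).
\]
Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

Now let $V$ be the decomposability bundle of $\mu=\mm|_U$, and define
\[
Y:=\{p\in U\text{ regular}:V(p)\cap\inte C_p\ne\emptyset\}.
\]
Fix a dense sequence $(z_j)$ in $\R^n$. Let $Y_j$ be the Borel set of regular points $p$ at which the Euclidean projection of $z_j$ onto $V(p)$ lies in $\inte C_p$. For $p\in Y_j$, let $\tau_j(p)$ be this projection, normalised to Euclidean length one. Then $Y=\bigcup_jY_j$, and the vectors $\tau_j(p)$ are dense among the unit vectors of $V(p)\cap\inte C_p$.

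\begin{lemma}\label{lem:family}
Let $S\subset Y_j$ be Borel with $\mm(S)>0$. There is an admissible family $\beta$ with values in $S$ such that $\dot\beta^\alpha_a=\tau_j(\beta^\alpha_a)$ for $\nu$-almost every $(\alpha,a)$.
\end{lemma}
\begin{proof}
Take $S'$ and $P$ from Theorem \ref{thm:AM}(iii) for $\tau=\tau_j$. The Borel set
\[
\mathcal E=\{(\lambda,s)\in\Gamma\times(0,1):\lambda_s\in S',\ \dot\lambda_s=\tau_j(\lambda_s)\}
\]
has positive $P\otimes\Leb^1$-measure. Let $\mathcal E_k$ consist of those $(\lambda,s)\in\mathcal E$ for which $s+1/k<1$ and $(\lambda_s,\lambda_{s+h})\in O\cap U^2$ for all $h\in(0,1/k]$. This set is Borel, because the condition is open when $h$ is restricted to $[1/i,1/k]$. By Lemma \ref{lem:lower}, $\mathcal E=\bigcup_k\mathcal E_k$. So there are $k$, an interval $J$ of length less than $1/k$, and a compact set $\mathcal K\subset\mathcal E_k\cap(\Gamma\times J)$ of positive measure. On each section $K_\lambda=\{s:(\lambda,s)\in\mathcal K\}$, the curve $\lambda$ is order preserving and takes values in $S'$.

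We now jump over the gaps of $K_\lambda$. Put $m_\lambda=\Leb^1(K_\lambda)$ and, for $0<a<m_\lambda$,
\[
\sigma_\lambda(a):=\min\{s:\Leb^1(K_\lambda\cap[0,s])\ge a\},\qquad\beta^\lambda_a:=\lambda_{\sigma_\lambda(a)}.
\]
The map $\sigma$ is jointly Borel. Each $\sigma_\lambda$ is increasing and left continuous, takes values in $K_\lambda$, and pushes $\Leb^1$ forward to $\Leb^1|_{K_\lambda}$. Moreover, $\sigma_\lambda'(a)=1$ whenever $\sigma_\lambda(a)$ is a density point of $K_\lambda$, hence for almost every $a$. Finally, $\beta_\#\nu$ is the image of $(P\otimes\Leb^1)|_{\mathcal K}$ under evaluation, so it is at most $\mm$.
\end{proof}

The sandwich argument in the next proof is known for cone monotone functions, see \cite[Lemma 12]{Duda}.

\begin{proposition}\label{prop:diff}
A causal function $f$ is $V$-differentiable at $\mm$-almost every $p\in Y\cap\{|f|<\infty\}$. At these points, $\di_Vf(p)\ge0$ on $V(p)\cap C_p$.
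\end{proposition}
\begin{proof}
By Lemma \ref{lem:stepanov}, the first claim follows once almost every such point lies in $L_f$. If this fails, there are $j$ and a Borel set $S\subset Y_j\setminus L_f$ of positive measure on which $f$ is finite. Apply Lemma \ref{lem:family}. Monotone functions are differentiable almost everywhere, so we find a path $\beta$ of the family and a parameter $a$ such that $(f\circ\beta)'(a)$ is finite and $\dot\beta_a=\tau_j(p)$, where $p=\beta_a\in S$.

Choose $R>0$ such that $R\tau_j(p)+v\in\inte C_p$ for all $\|v\|\le1$. Let $q_k\to p$ with $r_k=\|q_k-p\|>0$. Along any subsequence on which $(q_k-p)/r_k$ converges, Lemma \ref{lem:lower} gives
\[
\beta_{a-Rr_k}\le q_k\le\beta_{a+Rr_k}\qquad\text{for large }k.
\]
Therefore $\limsup_{q\to p}|f(q)-f(p)|/\|q-p\|\le R\,(f\circ\beta)'(a)$. This contradicts $p\notin L_f$.

For $v\in V(p)\cap\inte C_p$, Lemma \ref{lem:lower} gives $p\le p+hv$ for small $h>0$, so $\di_Vf(p)(v)\ge0$. Such vectors are dense in $V(p)\cap C_p$.
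\end{proof}

At these points, $g_p$ restricts to a non-degenerate form of index one on $V(p)$. Let $\nabla_Vf(p)\in V(p)$ be the vector that represents $\di_Vf(p)$ with respect to this form. Then $-\nabla_Vf(p)\in C_p$, and the reverse Cauchy--Schwarz inequality, together with its sharpness, gives
\begin{equation}\label{eq:dual}
|\nabla_Vf(p)|_g=\inf_{v\in V(p)\cap\inte C_p}\frac{\di_Vf(p)(v)}{|v|_g}=\inf_{j:\,p\in Y_j}\frac{\di_Vf(p)(\tau_j(p))}{|\tau_j(p)|_g}.
\end{equation}

We can now compute the maximal weak subslope.

\begin{proposition}\label{prop:subslope}
Under the assumptions of Theorem \ref{thm1}, every causal function $f$ has a maximal weak subslope. In each Carath\'eodory chart, it is given $\mm$-almost everywhere by
\begin{equation}\label{eq:formula}
|\di f|=\begin{cases}|\nabla_Vf|_g&\text{on }Y\cap\{|f|<\infty\},\\+\infty&\text{elsewhere.}\end{cases}
\end{equation}
\end{proposition}
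\begin{proof}
Cover $\mm$-almost all of $M$ by a sequence of Carath\'eodory charts, starting with the given one. Assign to each point the first chart that contains it, and let $G_f$ be the right-hand side of \eqref{eq:formula} in that chart. There is an $\mm$-null Borel set $N$ outside which $G_f$ is defined and Borel, and the conclusions of Theorem \ref{thm:AM}(ii) and Proposition \ref{prop:diff} hold. We may also assume that every $p\notin N$ has one of the following properties:
\begin{itemize}
\item[(A)] $p$ is regular and $V(p)=\R^n$;
\item[(B)] $(M,g)$ is future or past distinguishing at $p$.
\end{itemize}
Indeed, (A) holds almost everywhere for $\mm-\mm^s$, and (B) holds almost everywhere for $\mm^s$. Set $G_f=0$ on $N$.

We first show that $G_f$ is a weak subslope. Let $\gamma$ be as in Lemma \ref{lem:pathwise}, and fix a chart $U$ of the sequence. We verify \eqref{eq:pathwise} for almost every $s$ such that $p=\gamma_s\notin N$ is assigned to $U$. We may assume that $(f\circ\gamma)'(s)$ exists and is finite.

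\textbf{Case 1.} The point $p$ satisfies (A).

Then $f$ is differentiable at $p$. If $G_f(p)=0$, there is nothing to prove. Otherwise fix $0<c<G_f(p)$. Lemma \ref{lem:upper} applies to the differential $\omega$ of $f$ at $p$, and gives a constant $c'>0$.

Let $\lambda$ be any c.c.\ curve in $M$ from $p$ to a point $q$, and put $\Delta=f(q)-f(p)$. Suppose that $\lambda$ reaches $\partial B_r(p)$, for the first time at $z$. Since $z\le q$, we obtain
\[
\Delta\ge f(z)-f(p)=\omega(z-p)+o(r)\ge c'r/2,
\]
provided $r\le r_0$, where $r_0>0$ does not depend on $\lambda$ or $q$. So $\lambda$ is constant if $\Delta=0$. If $\Delta>0$ is small, then $\lambda$ stays in $B_r(p)$ for $r=3\Delta/c'$, and Lemma \ref{lem:upper} gives
\[
\Delta=\omega(q-p)+o(r)\ge cL_g(\lambda)-o(\Delta).
\]
Taking the supremum over $\lambda$, we get $c\,\ell_g(p,q)\le\Delta+o(\Delta)$ as $\Delta\to0$. For $q=\gamma_{s+h}$ we have $\Delta=h(f\circ\gamma)'(s)+o(h)$, whence $c|\dot\gamma_s|\le(f\circ\gamma)'(s)$. Let $c\nearrow G_f(p)$.

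\textbf{Case 2.} The point $p$ satisfies (B).

Call an interval $[s_1,s_2]$ with $s_1<s_2$ \emph{trapping} if every c.c.\ curve from $\gamma_{s_1}$ to $\gamma_{s_2}$ stays in $U$. By concatenation, its subintervals are trapping too. Being left continuous, $\gamma$ has at most countably many discontinuities. If $s\in(0,1)$ is a continuity point, then (B) makes $s$ an endpoint of a trapping interval. Thus $s$ lies in the union of the interiors of the trapping intervals, or it is one of the countably many endpoints of the components of this open set. It therefore suffices to consider almost every $s$ in one fixed trapping interval.

On this interval, define the non-decreasing function $\theta(s)=\Theta(t(\gamma_s))$, where $\Theta$ is a primitive of $\Lambda$. For $s<s'$, estimate \eqref{eq:bad} shows that both the Euclidean length and the $g$-length of any c.c.\ curve from $\gamma_s$ to $\gamma_{s'}$ are at most $\theta(s')-\theta(s)$. Hence $|\dot\gamma_s|\le\theta'(s)$ almost everywhere, and $\gamma$ and $\phi\circ\gamma$ have bounded variation. Here $\phi$ is the function from Theorem \ref{thm:AM}(ii).

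The set $\Theta(I\setminus T)$ is null, as $\Theta$ is absolutely continuous. By \eqref{eq:SV}, $|\dot\gamma_s|=0$ for almost every $s$ at which $\gamma_s$ is not regular. We may thus assume that $p$ is regular and that $\theta$, $\gamma$ and $\phi\circ\gamma$ are differentiable at $s$. Put $v=\dot\gamma_s$. The Lipschitz function $\phi$ then has a derivative at $p$ in the direction $v$, so $v\in V(p)$.

All c.c.\ curves from $p$ to $\gamma_{s+h}$ stay within distance $O(h)$ of $p$. Apply Lemma \ref{lem:upper} with $c=1$ and $\omega=-g_p(z,\cdot)$. This gives
\[
0\le|\dot\gamma_s|\le-g_p(z,v)\qquad\text{for all }z\in C_p\text{ with }|z|_g>1.
\]
Hence $v\in C_p$ and, taking the infimum over $z$, $|\dot\gamma_s|\le|v|_g$. If $|v|_g=0$, then \eqref{eq:pathwise} is trivial. Otherwise $p\in Y$, and \eqref{eq:dual} yields
\[
(f\circ\gamma)'(s)=\di_Vf(p)(v)\ge G_f(p)|v|_g\ge G_f(p)|\dot\gamma_s|.
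\]
By Lemma \ref{lem:pathwise}, the two cases show that $G_f$ is a weak subslope.

It remains to prove maximality. Suppose that a weak subslope $G$ exceeds $G_f$ on a set of positive measure. By \eqref{eq:dual}, in one of the charts there are $j$ and a Borel set $S\subset Y_j$ with $\mm(S)>0$ on which $f$ is bounded, $V$-differentiable, and satisfies
\[
G\,|\tau_j|_g>\di_Vf(\tau_j).
\]
Let $\beta$ be the family from Lemma \ref{lem:family}. By Lemma \ref{lem:lower}, we may apply Lemma \ref{lem:test} with $c=|\tau_j|_g$ on $S$. With the chain rule, it gives $\di_Vf(\tau_j)\ge G|\tau_j|_g$ at $\beta^\alpha_a\in S$ for $\nu$-almost every $(\alpha,a)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $f_1,f_2$ be causal, and work in a Carath\'eodory chart. Neither $V$ nor $Y$ depends on the function. The sums $f_1+f_2$ and $2f_1+f_2$ are finite exactly where both $f_1$ and $f_2$ are. So Proposition \ref{prop:subslope} shows that both sides of \eqref{eq:par} are infinite almost everywhere outside $Y\cap\{|f_1|<\infty\}\cap\{|f_2|<\infty\}$.

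At almost every point of this set, both functions are $V$-differentiable. There \eqref{eq:par} follows from \eqref{eq:formula}, because $\nabla_V$ is linear and $v\mapsto-g(v,v)$ is a quadratic form. If $\mm^s=0$, then (A) holds almost everywhere, so $Y$ has full measure in the chart and $\nabla_Vf=\nabla_gf$.
\end{proof}

\section{Sharpness of the assumptions}\label{sec5}

\subsection{The Sobolev threshold}

\begin{definition}\label{def:uniform}
The metric of a Borel spacetime is \emph{uniform} if every point lies in a relatively compact chart $I\times Q$ in which $g$ and $g^{-1}$ are bounded, $\sup g^{-1}(\di t,\di t)<0$, and $\di t\ge0$ on the future cones. A tensor field or function is \emph{precise} if it agrees with its approximate limit at every point where that limit exists.
\end{definition}

We will use the Fubini property of Bessel potential spaces \cite[Section 2.5.13]{Tr}: for $s>0$ and $1<p<\infty$,
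\begin{equation}\label{eq:fubini}
H^{s,p}(\R^{1+d})=L^p(\R;H^{s,p}(\R^d))\cap L^p(\R^d;H^{s,p}(\R)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Take a chart as in Definition \ref{def:uniform}, and shrink it slightly. The Lorentzian forms that obey the given bounds make up a compact set. So (C1) holds, and (C3) holds with constant $\Lambda$.

We claim that, for almost every $t$, the slice $g(t,\cdot)$ has a continuous representative. If $g\in H^{s,p}_\loc$ with $sp>d$, this follows from \eqref{eq:fubini} and the Sobolev embedding in $\R^d$. In the other case, almost every slice is weakly differentiable, and H\"older's inequality gives
\[
\int_I\int_0^\infty\Leb^d(\{\|Dg(t,\cdot)\|>a\})^{1/d}\,\di a\,\di t\le\Leb^1(I)^{1-1/d}\int_0^\infty\Leb^{d+1}(\{\|Dg\|>a\})^{1/d}\,\di a<\infty.
\]
So almost every slice has its derivative in $L^{d,1}(Q)$. By Stein's theorem \cite{Stein}, such a function of $d$ variables has a continuous representative.

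Let $\tilde g(t,x)$ be the limit of the averages of $g(t,\cdot)$ over small balls around $x$, and zero if there is no limit. Then $\tilde g$ is Borel, equals $g$ almost everywhere, and is continuous on almost every slice. Lemma \ref{lem:times}, with $u=\tilde g$ and $\Lambda=1$, shows that $\tilde g$ is approximately continuous at every point of $T\times Q$. Since $g$ is precise, $g=\tilde g$ on $T\times Q$. This proves (C2). The measure $\vol_g$ is Radon and absolutely continuous, so Theorem \ref{thm1} applies.
\end{proof}

For the counterexamples, we enlarge the metric on a dense family of thin vertical tubes. This adapts the idea behind the Riemannian examples of \cite{DP,R2}.

Fix a dense sequence in $(0,1)^d$. Inductively, let $y_k$ be its first element outside $\overline{B_1}\cup\dots\cup\overline{B_{k-1}}$. Choose $B_k=B_{r_k}(y_k)$ with $r_k\le4^{-k}$ so small that $\overline{B_k}$ lies in $(0,1)^d$ and misses the previous closed balls. The union of these balls is dense in the cube.

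\begin{proposition}\label{prop:tubes}
Let $u_k\in C_c(B_k)$ with $0\le u_k\le1=u_k(y_k)$. Let $w\colon\R^{1+d}\to[1,2]$ be any precise Borel representative of $(t,x)\mapsto1+\sum_ku_k(x)$, and let $g=w\eta$. Then $(\R^{1+d},\ell_g,\vol_g)$ is not infinitesimally Minkowskian.
\end{proposition}

Such a representative exists and can be taken independent of $t$: replace the function by its approximate limit wherever that limit exists.

\begin{proof}
Let $A_0$ be the projection of $\bigcup_k\overline{B_k}$ to the $x_1$-axis. Let $A$ be the union of $A_0$ and the set of points at which $A_0$ does not have density zero. Then $\Leb^1(A)=\Leb^1(A_0)\le2/3$. Since $w$ is precise,
\[
w=1\ \text{ on }\{x_1\notin A\},\qquad w=2\ \text{ on each line }\R\times\{y_k\}.
\]
The set $S=\{x\in(0,1)^d:x_1\notin A\}$ has positive measure. It misses all the closed balls, so each of its points is an accumulation point of the centres $y_k$. Define
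\[
f_c(t,x):=\sqrt2\,t+c\int_0^{x_1}\mathbf 1_{\R\setminus A}(r)\,\di r,\qquad0\le c\le\sqrt2.
\]
These functions are causal, because $g$ has the light cones of $\eta$.

\textbf{Claim 1.} If $c\le1$, then $|\di f_c|=1$ almost everywhere on $(0,1)\times S$.

Along a c.c.\ curve $\lambda=(t,x)$, we have $(f_c\circ\lambda)'=\sqrt2\,\dot t+c\mathbf 1_{\R\setminus A}(x_1)\dot x_1$ almost everywhere. Where $x_1\in A$, this equals $\sqrt2\,\dot t\ge|\dot\lambda|_g$. Where $x_1\notin A$, it is at least $\sqrt{2-c^2}\,|\dot\lambda|_\eta\ge|\dot\lambda|_g$. Hence the increments of $f_c$ dominate $\ell_g$, and $|\di f_c|\ge1$ by Lemma \ref{lem:pathwise}.

Conversely, let $x\in S$ and $h>0$. Move along a light ray to a nearby line $\R\times\{y_k\}$, follow this line, and return along a light ray. This shows that $\ell_g((a,x),(a+h,x))\ge\sqrt2\,(h-2\|x-y_k\|)$. Letting $y_k\to x$ along a subsequence, we obtain the lower bound $\sqrt2\,h$. Lemma \ref{lem:test}, applied to the family $\beta^x_a=(a,x)$ with $x\in S$ and $a\in(0,1)$, gives $\sqrt2\ge\sqrt2\,|\di f_c|$ almost everywhere on $(0,1)\times S$.

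\textbf{Claim 2.} $|\di f_{\sqrt2}|=0$ almost everywhere on $(0,1)\times S$.

For $0<b<1$, consider the family $\beta^x_a=(a,x_1-ab,x_2,\dots,x_d)$, with $x\in(0,2)\times(0,1)^{d-1}$ and $a\in(0,1)$. It preserves Lebesgue measure and covers $(0,1)^{1+d}$. Since $\ell_g\ge\ell_\eta$, Lemma \ref{lem:test} gives
\[
\sqrt2\,(1-b)\ge\sqrt{1-b^2}\,|\di f_{\sqrt2}|\qquad\text{a.e. on }(0,1)\times S.
\]
Let $b\to1$ along a sequence.

Finally, $f_0+f_{\sqrt2}=2f_{\sqrt2/2}$ and $2f_0+f_{\sqrt2}=3f_{\sqrt2/3}$. For the pair $f_0,f_{\sqrt2}$, the left-hand side of \eqref{eq:par} therefore equals $10$ almost everywhere on $(0,1)\times S$, while the right-hand side equals $9$.
\end{proof}

\begin{remark}
These examples have the causal order of Minkowski space, and $\ell_\eta\le\ell_g\le\sqrt2\,\ell_\eta$. They are thus globally hyperbolic, and they are metric measure spacetimes in the sense of \cite{B}.
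\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}(b) and (c)]
It remains to choose the functions $u_k$ in Proposition \ref{prop:tubes}. We use classical cut-off functions, which express that points have zero capacity.

(b) We may assume $sp=d$. Fix $\chi\in C_c^\infty(B_1(0))$ with $0\le\chi\le1=\chi(0)$, and put $\chi_N=\frac1N\sum_{j=1}^N\chi(2^j\,\cdot)$. From the standard bound $|(-\Delta)^{s/2}\chi(x)|\le C(1+\|x\|)^{-d-s}$ we get
\[
|(-\Delta)^{s/2}\chi_N(x)|\le\frac CN\sum_{j=1}^N\frac{2^{js}}{(1+2^j\|x\|)^{d+s}}\le\frac{C'}N\min\{2^{Ns},\|x\|^{-s},\|x\|^{-d-s}\}.
\]
Hence $\|(-\Delta)^{s/2}\chi_N\|_{L^p}\le C''N^{1/p-1}$, which tends to zero. This seminorm is invariant under dilations. So $u_k=\chi_N((\cdot-y_k)/\rho)$, with $N$ large and $\rho<r_k$ small, satisfies $\|u_k\|_{H^{s,p}(\R^d)}\le2^{-k}$. Then $\sum_ku_k\in H^{s,p}(\R^d)$, and $g\in H^{s,p}_\loc(\R^{1+d})$ by \eqref{eq:fubini}.

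(c) For $0<r\le r_1$, let $b(r)=\psi(\Leb^d(B_r(0)))$. As $\psi\notin L^{d,1}$, the integral of $b$ diverges at zero. So we can choose $0<\rho_k'<\rho_k<r_k$ with $\rho_{k+1}<\rho_k'$ and $\int_{\rho_k'}^{\rho_k}b\,\di r=1$. Put
\[
u_k(x)=\int_{\rho_k'}^{\rho_k}\mathbf 1_{\{r>\|x-y_k\|\}}\,b(r)\,\di r.
\]
Then $\|Du_k(x)\|=b(\|x-y_k\|)$ almost everywhere on the annulus $\{\rho_k'<\|x-y_k\|<\rho_k\}$, and $Du_k=0$ almost everywhere outside it. These annuli remain disjoint when they are translated to the origin. Therefore $\sum_ku_k$ converges in $W^{1,1}_0((0,1)^d)$, and $\Leb^d(\{\|Dw\|>a\})\le\Leb^1(\{\psi>a\})$ for all $a\ge0$.
\end{proof}

\subsection{The causality assumption for singular measures}

We attach handles to a slab in Minkowski space in such a way that a spacelike plane inherits a Finslerian time separation.

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{Step 1.} The spacetime.

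Let $U=(-1,1)\times\R^2\times\R$, with coordinates $(t,y,z)$ and the metric $\eta$. Identify $\Sigma=\{t=z=0\}$ with $\R^2$, and let $\mm$ be Lebesgue measure on $\Sigma$. For $\xi\in\R^2$ and $\rho\in(0,1)$, consider the boundary points
\[
\Psi^\pm(\xi,\rho)=\big(\pm1,\ \xi,\ \pm\sqrt{1-\rho^2}\big).
\]
The following two facts hold in Minkowski space.
\begin{itemize}
\item For $y\in\Sigma$, each of the relations $y\le\Psi^+(\xi,\rho)$ and $\Psi^-(\xi,\rho)\le y$ is equivalent to $\|y-\xi\|\le\rho$. The corresponding time separation is at most $\rho$.
\item If $\Psi^-(\xi',\rho')\le\Psi^+(\xi,\rho)$, then both $\|\xi-\xi'\|$ and the time separation are at most $2(\rho+\rho')$. Indeed, their squares add up to $4-(\sqrt{1-\rho^2}+\sqrt{1-\rho'^2})^2\le4(\rho^2+\rho'^2)$.
\end{itemize}
Let $i$ run through all tuples $(k,\xi_i,h_i,v_i)$, where $k\ge0$ is an integer and, with $\e_i=10^{-3}4^{-k}$,
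\[
\xi_i\in\e_i\Z^2,\qquad h_i\in\e_i\Z\cap(2^{-k-1},2^{-k}],\qquad v_i\in\{(1,0),(0,1)\}.
\]
Note that $\e_i\le\min\{h_i/500,h_i^2\}$. Define open subsets of the hyperplanes $\{t=\pm1\}$ by
\[
A_i^+=\Psi^+\big(B_{\e_i}(\xi_i)\times(3\e_i,4\e_i)\big),\qquad A_i^-=\Psi^-\big(B_{\e_i}(\xi_i+h_iv_i)\times(3\e_i,4\e_i)\big).
\]
Each of these sets meets only finitely many others. So we can choose pairwise disjoint open three-dimensional balls $W_i^\pm\subset A_i^\pm$, such that $W_i^+$ and $W_i^-$ are translates of one ball $W_i$.

Attach the flat cylinder $[0,h_i]\times W_i$ to $U$, gluing its bottom to $W_i^+$ and its top to $W_i^-$ by translations. We call it the $i$-th handle. The other boundary points of $U$ are not included. Since the balls are open and disjoint, the result is a Hausdorff, second countable, flat spacetime $(M,g)$. The plane $\Sigma$ is closed in $M$, and $\mm$ is a Radon measure.

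\textbf{Step 2.} Estimates for the time separation.

Let $y\in\Sigma$, $0<h\le1$ and $v\in\{(1,0),(0,1)\}$. Choose $i$ with $v_i=v$, $h\le h_i<h+\e_i$ and $\|y-\xi_i\|\le\e_i$. By the first fact, there are causal segments from $y$ to the centre of $W_i^+$, and from the centre of $W_i^-$ to $y+hv$. Joining them by the axis of the handle, we obtain
\begin{equation}\label{eq:handle1}
\ell_g(y,y+hv)\ge h.
\end{equation}

Conversely, let $\lambda$ be a c.c.\ curve from $y\in\Sigma$ to $y'\in\Sigma$. It runs through a finite sequence of handles. Put $H=\sum h_i$ and $\delta=\sum\e_i$, where the sums are taken along this sequence. Then $\delta\le\min\{H/500,H^2\}$. If $\lambda$ enters the $i$-th handle at $\Psi^+(\xi,\rho)$ and leaves it at $\Psi^-(\xi',\rho')$, then $\|\xi'-\xi-h_iv_i\|\le2\e_i$ and $\rho+\rho'\le8\e_i$. The length gained in the handle is at most $h_i$. Applying the two facts to the arcs in $U$, we find
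\begin{equation}\label{eq:handle2}
\Big\|y'-y-\sum h_iv_i\Big\|\le18\delta,\qquad L_g(\lambda)\le H+16\delta.
\end{equation}
A non-constant closed c.c.\ curve would have to pass through a handle. The same estimate, applied cyclically, would give $H/\sqrt2\le\|\sum h_iv_i\|\le18H/500$ with $H>0$. So there is no such curve.

\textbf{Step 3.} Failure of the parallelogram law.

Let $\omega=(\omega_1,\omega_2)$ be a non-zero linear form on $\Sigma$ with $\|\omega\|\le4\kappa$, where $\kappa=\min\{\omega_1,\omega_2\}$. In the situation of \eqref{eq:handle2}, the increment $\Delta=\omega(y'-y)$ satisfies
\[
\Delta\ge\kappa(H-72\delta)\ge\kappa H/2,\qquad\kappa L_g(\lambda)\le\Delta+88\kappa\delta\le\Delta+88\kappa H^2.
\]
Hence $\omega$ is order preserving on $\Sigma$, and
\begin{equation}\label{eq:handle3}
\kappa\,\ell_g(y,y')\le\Delta+352\,\Delta^2/\kappa\qquad\text{for }y\le y'\text{ in }\Sigma.
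\end{equation}
In particular, $p\mapsto\sup\{\omega(y):y\in\Sigma,\ y\le p\}$ is a causal extension of $\omega$ to $M$.

We claim that every causal extension $f$ of $\omega$ has $|\di f|=\kappa$. A left continuous path that lies in $\Sigma$ at almost all times does so at all positive times. Thus \eqref{eq:handle3} and Lemma \ref{lem:pathwise}, with $N=M\setminus\Sigma$, show that $\kappa$ is a weak subslope. By \eqref{eq:handle1}, the horizontal segments of any unit square in $\Sigma$ form an admissible family, and so do the vertical ones. Lemma \ref{lem:test}, with $c=1$, bounds every weak subslope by both $\omega_1$ and $\omega_2$ almost everywhere. This proves the claim.

Let $f_1$ and $f_2$ be causal extensions of the forms $(2,1)$ and $(1,3)$. Then $f_1+f_2$ and $2f_1+f_2$ extend $(3,4)$ and $(5,5)$, and all four forms satisfy $\|\omega\|\le4\kappa$. The left-hand side of \eqref{eq:par} equals $2\cdot9+2=20$, and the right-hand side equals $1+25=26$.
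\end{proof}

\phantomsection
\end{document}
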